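\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Cbd}{\mathcal{C}_\pi(M;C_0,C_1)}
\newcommand{\Cfree}{\mathcal{C}_\pi(M;M,M)}
\newcommand{\Cloop}{\mathcal{C}_\pi(M)}

\begin{document}

\title{Compatible Paths and Coisotropy: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattaneo proved that the paths, or the loops, compatible with a contravariant $2$-tensor field form a coisotropic set exactly when the tensor is Poisson, and he determined which boundary conditions preserve this property. This note derives these results from two integrations by parts. The tangent space to the compatible paths is the symplectic orthogonal of an explicit family of vectors, so it is coisotropic precisely when that family is isotropic. No connection is chosen, neither the linearized equation nor its adjoint is solved, and the orthogonal of the tangent space is never computed.
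\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a finite-dimensional manifold $M$ and put $I=[0,1]$, with coordinate $t$. A point of the Banach manifold $T^*PM$ is a continuous path $\gamma=(X,\eta)$ in $T^*M$ whose base path $X$ is of class $C^1$. (We use $\dd t$ to identify $1$-forms on $I$ with functions.) A tangent vector at $\gamma$ is a continuous vector field $v$ along $\gamma$ whose projection $\xi$ to $TM$ is of class $C^1$. The canonical form $\omega=\dd p_i\wedge\dd x^i$ of $T^*M$ gives the weak symplectic form
\[
\Omega(v,w)=\int_I\omega\bigl(v(t),w(t)\bigr)\,\dd t .
\]

Consider a smooth section $\pi$ of $TM\otimes TM$, with no symmetry assumed, and write
\[
\pair{\beta}{\pi^\sharp\alpha}=\pi(\alpha,\beta),\qquad \{f,g\}=\pi(\dd f,\dd g).
\]
Thus $\pi$ is a Poisson bivector field when this bracket is skew-symmetric and obeys the Jacobi identity. A path $\gamma$ is \emph{compatible} with $\pi$ if
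\begin{equation}\label{e:constraint}
\dot X+\pi^\sharp(X)\eta=0 .
\end{equation}
For submanifolds $C_0,C_1\subset M$, the compatible paths with $X(0)\in C_0$ and $X(1)\in C_1$ form a set $\Cbd$.

This set can be singular, so, following \cite{C}, we work with its Zariski tangent spaces. At a compatible path, the derivative of the left side of \eqref{e:constraint} in the direction $v$ is a continuous section $Lv$ of $X^*TM$. In a chart, where $v=(\xi,\zeta)$, it is
\[
(Lv)^i=\dot\xi^i+\partial_k\pi^{ji}(X)\,\xi^k\eta_j+\pi^{ji}(X)\,\zeta_j .
\]
The tangent space to $\Cbd$ at $\gamma$ is
\[
T_\gamma=\{v\in T_\gamma T^*PM:\ Lv=0,\ \ \xi(i)\in T_{X(i)}C_i\ \text{ for }i=0,1\}.
\]
One calls $\Cbd$ \emph{coisotropic} if $T_\gamma^\perp\subset T_\gamma$ at each of its points. Orthogonals are always taken with respect to $\Omega$ in the whole of $T_\gamma T^*PM$.

\subsection{The main results}

We give a new proof of the two main theorems of Cattaneo's paper \cite[Theorems~1.1 and~1.2]{C}. The first concerns paths with free ends.

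\begin{Thm}\label{t:free}
The tensor $\pi$ is a Poisson bivector field if and only if $\Cfree$ is coisotropic in $T^*PM$.
\end{Thm}

That a Poisson tensor gives a coisotropic set goes back to Cattaneo and Felder \cite{CF01} and, for loops, to Ikeda \cite{I} and to Schaller and Strobl \cite{SS}.

In the second theorem, announced in \cite{CF04}, only those points of $C_i$ matter which occur as endpoints. We therefore set
\[
E_i=\{X(i):(X,\eta)\in\Cbd\}\subset C_i ,
\]
and we write $N^*_xC_i\subset T^*_xM$ for the annihilator of $T_xC_i$.

\begin{Thm}\label{t:boundary}
Suppose that $\pi$ is Poisson. Then $\Cbd$ is coisotropic in $T^*PM$ if and only if
\[
\pi^\sharp(N^*_xC_i)\subset T_xC_i\qquad\text{for all }x\in E_i,\quad i=0,1 .
\]
\end{Thm}

In the language of \cite{C}, the condition says that $E_i$ is coisotropic relative to $C_i$. It holds in particular when $C_0$ and $C_1$ are coisotropic submanifolds. Both theorems will follow from Proposition~\ref{p:criterion}, which decides whether $T_\gamma$ is coisotropic for a single path $\gamma$, with $\pi$, $C_0$ and $C_1$ arbitrary.

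\subsection{The case of the circle}

Replacing $I$ by $S^1=\mathbb{R}/\mathbb{Z}$ and dropping the endpoint conditions, we obtain the space $T^*LM$ and the set $\Cloop$ of compatible loops. This set too can be singular \cite{LT}, and its tangent space is understood to be $\ker L$. The same argument proves \cite[Theorem~1.5]{C}:

\begin{Thm}\label{t:circle}
The tensor $\pi$ is a Poisson bivector field if and only if $\Cloop$ is coisotropic in $T^*LM$.
\end{Thm}

\subsection{Comparison with earlier proofs}

The Hamiltonian vectors of the constraints \eqref{e:constraint} lie in $T_\gamma^\perp$. In infinite dimensions there is no general reason for them to span it, as the remark closing Section~3 of \cite{C} points out. Accordingly, the proof in \cite{C} examines a general element of $T_\gamma^\perp$. It chooses a connection, solves the linearized equation by parallel transport, follows $\pi$ under this transport, and then analyzes the orthogonality condition for each type of boundary condition. Related computations appear in \cite{CalFal} and \cite{CC}.

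The shortest earlier treatment we know is that of Moshayedi \cite[Proposition~2.1]{M}, who attributes the statement to Cattaneo--Felder and Cattaneo--Contreras. It covers a Poisson tensor and smooth paths with free ends. A coordinate computation shows that the Hamiltonian vectors are tangent. The adjoint equation and the linearized equation are then solved to show that these vectors exhaust $T_\gamma^\perp$.

Laurent-Gengoux and Turki \cite{LT} prove analogues of Theorems~\ref{t:free} and~\ref{t:circle} for skew-symmetric $\pi$, with coisotropy defined through local functions. They also need a further step, based on the Hahn--Banach theorem, to pass from the constraints to all local functions vanishing on compatible paths.

Our point is that the theorems above require no such step. We encode the endpoint conditions in the test functions against which the constraint is integrated. The resulting set $G$ of Hamiltonian vectors satisfies $T_\gamma=G^\perp$, which is just the weak form of the linearized boundary value problem. By Lemma~\ref{l:linear}, this easy equality suffices, whether or not $G$ spans $T_\gamma^\perp$.

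The ingredients themselves are familiar. Lemma~\ref{l:linear} is elementary linear algebra. The equality $T_\gamma=G^\perp$ is a version of the description of the kernel of the differential of a momentum map \cite{MW}, and the constraint is identified as a momentum map in \cite{CF01}. Proposition~\ref{p:pairing} is the classical bracket of the constraints \cite{SS,CF01,LT}, with its boundary term kept. For a tensor that need not be skew-symmetric, this bracket is an instance of the current algebra of Alekseev and Strobl \cite{AS}. All of these facts are proved below in the form needed, and no result of the cited papers is used.

\section{Tangent spaces as orthogonal spaces}\label{s:tangent}

We start with the linear algebra.

\begin{Lem}\label{l:linear}
Let $G$ be a subset of a vector space with a skew-symmetric bilinear form, and let $T=G^\perp$. Then $T^\perp\subset T$ if and only if the form vanishes on $G\times G$.
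\end{Lem}

\begin{proof}
The form vanishes on $G\times G$ exactly when $G\subset T$. If $G\subset T$, then $T^\perp\subset G^\perp=T$. Conversely, $G\subset T^\perp$ always holds, so $T^\perp\subset T$ gives $G\subset T$.
\end{proof}

To $f\in C^\infty(M)$ we attach a vector field on $M$ and a fiberwise linear function on $T^*M$:
\[
V_f=\{\,\cdot\,,f\},\qquad \ell_f(x,p)=\pair{p}{V_f(x)}=\pi(p,\dd f).
\]
The pullback of $f$ to $T^*M$ is again written $f$. Every path $\gamma\in T^*PM$, compatible or not, satisfies
\begin{equation}\label{e:tested}
\pair{\dd f}{\dot X+\pi^\sharp\eta}=\ddt f(X)+\ell_f(\gamma).
\end{equation}
Here and below, objects on $M$ are evaluated along $X$.

\subsection{The tangent space at a compatible path}

Fix $\gamma\in\Cbd$ and abbreviate $N_i^*=N^*_{X(i)}C_i$. For a function $h$ on $T^*M$, let
\[
Z_h=\frac{\partial h}{\partial p_i}\frac{\partial}{\partial x^i}-\frac{\partial h}{\partial x^i}\frac{\partial}{\partial p_i}
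\]
be its Hamiltonian vector field, so that $\omega(\,\cdot\,,Z_h)=\dd h$. For $\chi\in C^\infty(I)$ and $f\in C^\infty(M)$, define a vector field along $\gamma$ by
\[
H_{\chi,f}=\chi\,Z_{\ell_f}(\gamma)-\dot\chi\,Z_f(\gamma).
\]
It is continuous, and its projection $\chi V_f(X)$ is of class $C^1$. Hence it belongs to $T_\gamma T^*PM$. Call the pair $(\chi,f)$ \emph{admissible} if
\[
\chi(i)\,\dd f(X(i))\in N_i^*\qquad\text{for }i=0,1,
\]
and let $G$ be the set of vectors $H_{\chi,f}$ with $(\chi,f)$ admissible.

\begin{Prop}\label{p:tangent}
For every tensor $\pi$, we have $T_\gamma=G^\perp$.
\end{Prop}

\begin{proof}
Differentiate \eqref{e:tested} at $\gamma$ in a direction $v\in T_\gamma T^*PM$. On the left, the variation of $\dd f(X)$ is paired with $\dot X+\pi^\sharp\eta=0$, so
\[
\pair{\dd f}{Lv}=\ddt\pair{\dd f}{\xi}+\dd\ell_f(v).
\]
Since $\omega(v,H_{\chi,f})=\chi\,\dd\ell_f(v)-\dot\chi\pair{\dd f}{\xi}$, integration by parts gives
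\begin{equation}\label{e:green}
\Omega(v,H_{\chi,f})=\int_I\chi\pair{\dd f}{Lv}\,\dd t-\Bigl[\chi\pair{\dd f}{\xi}\Bigr]_0^1 .
\end{equation}
If $v\in T_\gamma$ and $(\chi,f)$ is admissible, both terms vanish. Thus $T_\gamma\subset G^\perp$.

Now let $v\in G^\perp$. When $\chi$ has compact support in $(0,1)$, the pair $(\chi,f)$ is admissible for every $f$. By \eqref{e:green}, the continuous function $\pair{\dd f}{Lv}$ therefore vanishes for every $f$, and $Lv=0$. Next take $\chi=1-t$ and any $f$ with $\dd f(X(0))\in N_0^*$. Then \eqref{e:green} shows that $N_0^*$ annihilates $\xi(0)$, that is, $\xi(0)\in T_{X(0)}C_0$. The choice $\chi=t$ gives $\xi(1)\in T_{X(1)}C_1$ in the same way.
\end{proof}

\subsection{The pairing of the Hamiltonian vectors}

For $f,g\in C^\infty(M)$, define a function and a vector field on $M$ by
\[
S(f,g)=\{f,g\}+\{g,f\},\qquad J(f,g)=[V_f,V_g]-V_{\{g,f\}} .
\]
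The tensor $\pi$ is skew-symmetric exactly when $S=0$, and in that case
\[
J(f,g)\,k=\{\{k,g\},f\}+\{\{g,f\},k\}+\{\{f,k\},g\}.
\]
So $\pi$ is Poisson if and only if $S=0$ and $J=0$.

\begin{Prop}\label{p:pairing}
For all $\chi,\psi\in C^\infty(I)$ and $f,g\in C^\infty(M)$,
\begin{equation}\label{e:pairing}
\begin{split}
\Omega(H_{\chi,f},H_{\psi,g})
={}&\int_I\psi\,\Bigl(\dot\chi\,S(f,g)+\chi\pair{\eta}{J(f,g)}\Bigr)\dd t\\
&-\Bigl[\chi\psi\,\{g,f\}\Bigr]_0^1 .
\end{split}
\end{equation}
\end{Prop}

\begin{proof}
From $\omega(Z_h,Z_k)=Z_hk$ we have the usual relations on $T^*M$:
\[
\omega(Z_{\ell_f},Z_{\ell_g})=\pair{p}{[V_f,V_g]},\quad
\omega(Z_{\ell_f},Z_g)=V_fg,\quad
\omega(Z_f,Z_g)=0 .
\]
As $V_fg=\{g,f\}$, they give
\[
\omega(H_{\chi,f},H_{\psi,g})
=\dot\chi\psi\,\{f,g\}-\chi\dot\psi\,\{g,f\}+\chi\psi\pair{\eta}{[V_f,V_g]} .
\]
Since $\gamma$ is compatible, \eqref{e:tested} applied to the function $\{g,f\}$ gives
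\[
\ddt\bigl(\chi\psi\,\{g,f\}\bigr)
=\dot\chi\psi\,\{g,f\}+\chi\dot\psi\,\{g,f\}-\chi\psi\pair{\eta}{V_{\{g,f\}}} .
\]
Add the last two equations and integrate over $I$.
\end{proof}

\section{Proofs of the main theorems}

Each of the three terms in \eqref{e:pairing} contributes one condition.

\begin{Prop}\label{p:criterion}
Let $\pi$, $C_0$ and $C_1$ be arbitrary, and let $\gamma=(X,\eta)$ lie in $\Cbd$. Then $T_\gamma^\perp\subset T_\gamma$ if and only if
\begin{enumerate}
\item[(a)] $S(f,g)=0$ along $X$ for all $f,g$;
\item[(b)] $\pair{\eta}{J(f,g)}=0$ on $I$ for all $f,g$;
\item[(c)] $\pi^\sharp(N_i^*)\subset T_{X(i)}C_i$ for $i=0,1$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Proposition~\ref{p:tangent} and Lemma~\ref{l:linear}, the inclusion $T_\gamma^\perp\subset T_\gamma$ holds exactly when \eqref{e:pairing} vanishes for all admissible pairs $(\chi,f)$ and $(\psi,g)$. Condition (c) means that $\pi$ vanishes on $N_i^*\times N_i^*$, and $\chi\psi\{g,f\}=\pi(\psi\,\dd g,\chi\,\dd f)$. Hence (a), (b) and (c) make every term of \eqref{e:pairing} vanish.

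Conversely, suppose that \eqref{e:pairing} vanishes for all admissible pairs. Take $\chi$ and $\psi$ with compact support in $(0,1)$, so that $f$ and $g$ are unrestricted. Varying $\psi$, we find
\[
\dot\chi\,S(f,g)+\chi\pair{\eta}{J(f,g)}=0 .
\]
At any interior point the values of $\chi$ and $\dot\chi$ can be prescribed independently. This proves (a) and (b) on $(0,1)$, and by continuity on $I$. Only the boundary term of \eqref{e:pairing} is now left. Taking $\chi=\psi=1-t$, with $\dd f(X(0))$ and $\dd g(X(0))$ arbitrary in $N_0^*$, we obtain (c) for $i=0$. Taking $\chi=\psi=t$ gives it for $i=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:free}}\label{s:free}

When $C_0=C_1=M$, condition (c) is automatic. If $\pi$ is Poisson, (a) and (b) hold as well, so $\Cfree$ is coisotropic.

For the converse we need a compatible path through a given point $(x,p)\in T^*M$. We get one by reparametrizing an integral curve, as in \cite[Section~3.1]{LT}. Choose a $1$-form $\alpha$ with $\alpha(x)=p$, and let $c\colon(-\epsilon,\epsilon)\to M$ be an integral curve of $-\pi^\sharp\alpha$ with $c(0)=x$. Choose a smooth function $s\colon I\to(-\epsilon,\epsilon)$ that vanishes near $0$ and $1$ and has $s(\frac12)=0$ and $\dot s(\frac12)=1$. Then
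\begin{equation}\label{e:test}
X=c\circ s,\qquad\eta=\dot s\,\alpha(X)
\end{equation}
solves \eqref{e:constraint} and passes through $(x,p)$ at $t=\frac12$.

If $\Cfree$ is coisotropic, conditions (a) and (b) for this path give $S(f,g)(x)=0$ and $\pair{p}{J(f,g)(x)}=0$ for all $f,g$. Since $(x,p)$ was arbitrary, $S=0$ and $J=0$, so $\pi$ is Poisson.\qed

\subsection{Proof of Theorem~\ref{t:boundary}}

As $\pi$ is Poisson, (a) and (b) hold for every path. So $\Cbd$ is coisotropic exactly when (c) holds for each of its elements. By the definition of $E_0$ and $E_1$, this is the stated condition.\qed

\subsection{Proof of Theorem~\ref{t:circle}}

At a compatible loop, let $G$ consist of all $H_{\chi,f}$ with $\chi\in C^\infty(S^1)$ and $f\in C^\infty(M)$. Formulae \eqref{e:green} and \eqref{e:pairing} still hold, and their boundary terms vanish by periodicity. The first gives $\ker L=G^\perp$. By Lemma~\ref{l:linear} and the second, $\ker L$ is coisotropic exactly when (a) and (b) hold, as in the proof of Proposition~\ref{p:criterion}.

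These two conditions are satisfied if $\pi$ is Poisson. Conversely, the path \eqref{e:test} equals $(x,0)$ near both ends of $I$, so it is a compatible loop. If $\Cloop$ is coisotropic, we thus get $S=0$ and $J=0$ as in subsection~\ref{s:free}.\qed

\begin{Rem}
Completeness of the spaces plays no role in the argument. If $\gamma$ is smooth, so is $H_{\chi,f}$. The same proofs therefore apply when all paths and tangent vectors are required to be smooth.
\end{Rem}

\begin{Rem}
The argument describes the characteristic space only as $T_\gamma^\perp=G^{\perp\perp}$. Its explicit form, which enters the study of reduction and dual pairs in \cite{C}, is a further result. It is not part of the three theorems and is not reproved here.
\end{Rem}

\end{document}
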